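\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{againplanar}{Theorem~\ref{thm:planar}}
\newtheorem*{againminor}{Theorem~\ref{thm:minor}}
\newtheorem*{againtop}{Theorem~\ref{thm:top}}
\newtheorem*{againtw}{Proposition~\ref{prop:tw}}

\DeclareMathOperator{\cop}{cop}
\DeclareMathOperator{\lcop}{lcop}
\DeclareMathOperator{\tw}{tw}
\newcommand{\defn}[1]{\textit{#1}}

\begin{document}

\title[Lazy Cops and Robber on planar graphs]{The Lazy Cops and Robber game on
planar graphs and on graphs with forbidden (topological) minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the lazy version of the Cops and Robber game, only one cop may move in each
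turn. The least number of cops that catch the robber under this rule is the lazy
cop number of the graph. Three ordinary cops suffice on every planar graph, and
Bal, Bonato, Kinnersley and Pra{\l}at asked whether some constant number of lazy
cops suffices as well. The best lower bound so far was $4$.

We answer the question in the negative: there are planar graphs with $n$ vertices
and maximum degree $4$ whose lazy cop number is $\Omega(\log\log n)$. As a
consequence, we determine the graphs whose exclusion as a minor, or as a
topological minor, bounds the lazy cop number.
\end{abstract}
\maketitle

\section{Introduction}

All graphs below are finite, simple and undirected. Undefined terms are used as in
Diestel's book~\cite{Diestel}.

In the game of \defn{Cops and Robber}, one player puts $k$ cops on vertices of a
connected graph $G$, after which her opponent puts a robber on a vertex of his
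choice. They then alternate, beginning with the cops, and both see all the pieces.
A piece moves by sliding along one edge, and passing is allowed. The cops win if
one of them ever shares a vertex with the robber; otherwise the robber wins. In the
ordinary game any number of cops may move in the same turn, and the least $k$ for
which the cops can force a win is the \defn{cop number} $\cop(G)$. In the
\defn{lazy} game, introduced by Offner and Ojakian~\cite{OO} and also known as the
one-cop-moves game, at most one cop moves in each turn. The corresponding parameter
is the \defn{lazy cop number} $\lcop(G)$, and clearly $\cop(G)\le\lcop(G)$. For a
disconnected graph we take the maximum over the components.

Aigner and Fromme~\cite{AF} proved that planar graphs have cop number at most $3$,
and Andreae~\cite{An86} proved that excluding any fixed graph as a minor bounds the
cop number. Both proofs rest on the fact that one cop can guard a shortest path.
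They keep several paths guarded at once, so that several cops may have to move in
the same turn.

Bal, Bonato, Kinnersley and Pra{\l}at~\cite{BBKP} showed that $O(\sqrt n)$ lazy
cops suffice on a planar graph with $n$ vertices, and raised the question of
whether the lazy cop number of planar graphs is bounded by a constant. The question
is among the major open problems listed in the survey of Bonato and
Mohar~\cite{BM}, and it was recently recalled by Filtser, Karol, Le and
Lehner~\cite{FKLL}. Gao and Yang~\cite{GY} built a planar graph with lazy cop
number at least $4$, and Lim~\cite{Lim} found a smaller one. To our knowledge, no
planar graph was known to need five lazy cops. In the other direction, Gonz\'alez
Hermosillo de la Maza and Mohar~\cite{GM} showed that three cops still win on every
planar graph if \emph{two} of them may move in each turn. Lehner and Sun~\cite{LS}
extended this to the torus, the Klein bottle and the projective plane.

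Our main result is that no constant number of lazy cops is enough.

\begin{theorem}\label{thm:planar}
For every integer $k\ge2$ there is a connected planar graph with maximum degree $4$
and at most $10^{5^{k+2}}$ vertices whose lazy cop number is greater than $k$.
\end{theorem}

Joret, Kami\'nski and Theis~\cite{JKT} determined the graphs whose exclusion as a
subgraph, or as an induced subgraph, bounds the cop number.
Theorem~\ref{thm:planar} yields characterizations of the same kind for the lazy
game. The first should be compared with Andreae's theorem.

\begin{theorem}\label{thm:minor}
The lazy cop number is bounded on the $H$-minor-free graphs if and only if $H$ is
planar.
\end{theorem}

\begin{theorem}\label{thm:top}
The lazy cop number is bounded on the $H$-topological-minor-free graphs if and only
if $H$ is planar and has maximum degree at most $3$.
\end{theorem}

The positive halves of these two theorems come from a standard bound in terms of
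the tree-width $\tw(G)$, whose short proof we include.

\begin{proposition}\label{prop:tw}
Every graph $G$ satisfies $\lcop(G)\le\tw(G)+1$.
\end{proposition}

Our construction starts from the use of edge subdivisions in~\cite{JKT}. There,
subdivisions produce hard instances inside restricted classes of graphs. Following
an observation of Berarducci and Intrigila~\cite{BI}, it is also shown there that
subdividing \emph{unevenly} can impose a difficult metric on a complete graph,
although subdividing evenly leaves its cop number at most $2$. We apply this idea
to a cylindrical grid. The lengths are chosen so that going east and then north is
slightly longer than going north and then east. A path with a south-east corner is
then not a shortest path, and the guarding strategy of~\cite{AF} does not apply to
it. The cops may still try to gather at the corner just as the robber arrives, but
by taking the shorter way round a rectangle he makes one of them late. He deals
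with the remaining cops by induction, at a much smaller scale. Inductions over
scales have been used for evaders who are faster than their pursuers, by Fomin,
Golovach, Kratochv\'il, Nisse and Suchan~\cite{FGKNS} and by Abrahamsen, Holm,
Rotenberg and Wulff-Nilsen~\cite{AHRW}. Here every single cop is as fast as the
robber. The proof of Theorem~\ref{thm:planar} uses no outside results.

\section{Subdividing a grid}\label{sec:grid}

In this section we build the graph for Theorem~\ref{thm:planar} and estimate its
distances. Fix $k\ge2$, and for $1\le j\le k$ put
\[
\theta_j=10^{-9\cdot5^{k-j}},\qquad M=1/\theta_1,\qquad
L_j=\theta_jM,\qquad R_j=\theta_j^2M .
\]
Thus $\theta_{j-1}=\theta_j^5$ and $L_1=1$. Every $L_j$ is an integer, and so is
$R_j/1000$ for $j\ge2$. Put also
\[
\eta=1/M,\qquad Q=40L_k,\qquad N=3(k+1)Q ,
\]
and note that $Q\eta=4\cdot10^{-8}$.

For $(x,y)\in\mathbb Z^2$ let $u(x,y)=x-y$. Take the part of the square grid
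induced by the points with $|u|\le5Q$, and identify $(x,y)$ with $(x+N,y+N)$ for
all $x,y$. This gives a finite connected graph drawn in an annulus. Let $G$ be
obtained from it by replacing
\begin{itemize}
\item each edge $(x,y)(x+1,y)$ with a path of $M-\max\{x-y,0\}$ edges, and
\item each edge $(x,y)(x,y+1)$ with a path of $M-\max\{y+1-x,0\}$ edges.
\end{itemize}
The graph $G$ is planar and has maximum degree $4$, and
\begin{equation}\label{eq:size}
|V(G)|\le 2M(10Q+1)N\le M^4\le10^{5^{k+2}}.
\end{equation}

We call the grid points \defn{nodes}, the paths replacing grid edges \defn{links},
and the subdivided unit squares \defn{cells}. \emph{From now on every edge of $G$
has length $\eta$}, and $d$ denotes the resulting distance. Every link then has
length between $0.99$ and $1$. A \defn{step} is the traversal of one link.

All our estimates take place in square pieces of $G$. A \defn{patch} consists of
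the nodes and links in a $2Q\times2Q$ square of the grid, together with new
coordinates $\{-Q,\dots,Q\}^2$ on its nodes, obtained from the old ones by a
translation and possibly by reversing one or both axes. \defn{East} and
\defn{north} are the directions in which the first and the second new coordinate
increase. We require every cell of a patch to satisfy two conditions:
\begin{itemize}
\item[(P1)] the lengths of opposite sides differ by at most $\eta$;
\item[(P2)] the south and east sides together are longer, by exactly $\eta$, than
the west and north sides together.
\end{itemize}
Steps to the east or to the south are \defn{forward}, and the others are
\defn{backward}. The reflection $(x,y)\mapsto(-y,-x)$ exchanges east with south and
north with west. It preserves (P1), (P2) and the notion of a forward step, so
arguments inside a patch may use it as a symmetry.

\begin{lemma}\label{lem:patch}
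Every node $v$ with $|u(v)|\le3Q$ is the center of a patch. If $u(v)\le-2Q$, the
patch can be chosen so that forward steps increase $u$. If $u(v)\ge2Q$, it can be
chosen so that forward steps decrease $u$.
\end{lemma}

\begin{proof}
The square centered at $v$ lies in the strip $|u|\le5Q$, and no two of its points
are identified. In the old coordinates, consider a cell with lower left corner $w$.
If $u(w)\le0$, its top and bottom have equal length, and its right side is longer
than its left side by $\eta$. If $u(w)\ge1$, its left and right sides have equal
length, and its top is longer than its bottom by $\eta$. So (P1) always holds.

If $u(v)\le-2Q$, all cells of the square are of the first kind, and we let east be
right and south be down. If $u(v)\ge2Q$, all are of the second kind, and we let
east be left and south be up. Otherwise we let east be right and south be up. In
each case (P2) holds.
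\end{proof}

The \defn{core} of a patch is the set of nodes whose two coordinates have absolute
value at most $Q/4=10L_k$. A path is \defn{monotone} if no two of its steps have
opposite directions.

\begin{lemma}\label{lem:dist}
Let $p=(x,y)$ and $q=(x',y')$ belong to the core of a patch, and put $X=|x'-x|$ and
$Y=|y'-y|$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Every shortest $pq$-path of $G$ lies in the patch and is monotone. In
particular, $0.99(X+Y)\le d(p,q)\le X+Y$.
\item If $x\le x'$ and $y\le y'$, then the path going north and then east is the
unique shortest $pq$-path, and the path going east and then north has length
$d(p,q)+\eta XY$. In particular, straight segments in the core are shortest paths.
\item $d(p,q)\ge d(p,(x,y'))+0.9X$ and $d(p,q)\ge d(p,(x',y))+0.9Y$.
\item Every sequence of steps from $p$ to $q$ in the patch, at most $m$ of them
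backward, has length at most $d(p,q)+0.2X+3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $d(p,q)\le X+Y\le Q$. A $pq$-path that visits the boundary of the patch
has length at least $2\cdot0.99\cdot3Q/4>Q$, so shortest $pq$-paths stay in the
patch. A path that is not monotone contains two steps in opposite directions
separated by a straight segment of $t$ perpendicular steps, where $1\le t\le2Q$.
Replace these $t+2$ steps with the straight segment between their ends. By (P1)
this saves at least $1.98-t\eta>0$.

(b) A monotone $pq$-path consists of north and east steps. By (P2), replacing
``east, north'' with ``north, east'' shortens it by exactly $\eta$. Both assertions
follow.

(c) A monotone $pq$-path has $X$ horizontal links, each of length at least $0.99$.
By (P1), each of its $Y\le Q$ vertical links differs in length by at most $\eta X$
from the link of column $x$ between the same two rows. Hence
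$d(p,q)\ge d(p,(x,y'))+(0.99-Q\eta)X$. The second inequality is symmetric.

(d) A forward step increases the first coordinate minus the second by one, and a
backward step decreases it by one. So there are at most $X+Y+2m$ steps. For each of
the $Y$ pairs of consecutive rows between rows $y$ and $y'$, select one step
joining the two rows. The first coordinate always stays between $x-m$ and $x'+m$,
so each selected step is at most $X+m$ columns away from column $x$. By (P1), the
selected steps have total length at most $d(p,(x,y'))+Q\eta(X+m)$. The others have
total length at most $X+2m$. The sum is at most $d(p,(x,y'))+1.1X+3m$, and we
conclude with (c).
\end{proof}

\section{Evading lazy cops}\label{sec:evade}

We now let the robber play on $G$ against $k$ lazy cops. He will always move from
node to node by whole steps, without stopping. By a \defn{position} we mean a state
of the game in which he is on a node, has not been caught, and is about to move. In
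a position, $d_i$ denotes the distance from the robber to the $i$th nearest cop,
and $d_{k+1}=\infty$. The position is \defn{$j$-safe} if
\[
d_i\ge R_i\qquad\text{for all $i$ with }2\le i\le j .
\]
Nothing is required of $d_1$, so one cop may be adjacent to the robber. We use the
same letter for a cop and for her vertex.

Laziness enters through one fact: between two positions, \emph{the total distance
traveled by all the cops is at most the length of the robber's walk}. Note also
that a step changes each $d_i$ by at most $2$, and that a cop at distance more than
$2$ cannot catch the robber during the next step.

Suppose that the robber is on a node $v$. A shortest path from $v$ to a node $w$ is
\defn{open against} a cop $c$ if $d(c,w)>d(v,w)$. In that case $c$ cannot catch him
while he follows the path, nor in her reply to his last move on it. Indeed, to
catch him on a vertex $w'$ of the path she needs $d(c,w')\le d(v,w')$, which
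implies $d(c,w)\le d(v,w)$.

\begin{lemma}\label{lem:fork}
Let $P$ be the unique shortest path between two nodes $w$ and $w'$. Consider a
position in which the robber is on an inner node $v$ of $P$, and let $c$ be a cop.
Then the subpath of $P$ from $v$ to $w$, or the one from $v$ to $w'$, is open
against $c$.
\end{lemma}

\begin{proof}
Otherwise $d(c,w)\le d(v,w)$ and $d(c,w')\le d(v,w')$. The right-hand sides add up
to $d(w,w')$, so equality holds in both and $c$ lies on a shortest $ww'$-path. By
uniqueness $c=v$, but the robber has not been caught.
\end{proof}

The next lemma says that two lazy cops cannot both keep up with the robber.

\begin{lemma}\label{lem:two}
Suppose that two cops are within distance $D$ of the robber, and that he then makes
$s$ steps in the core of a patch, at most $m$ of them backward. Afterwards, one of
the two cops is at distance at least $0.49s-2m-D$ from him.
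\end{lemma}

\begin{proof}
His first coordinate minus his second increases by at least $s-2m$. By
Lemma~\ref{lem:dist}(a), he ends at distance at least $0.99(s-2m)$ from where he
started. One of the two cops travels at most $s/2$.
\end{proof}

The heart of the proof is the following statement. It lets the robber handle the
$j$ nearest cops while moving almost only forward.

\begin{proposition}\label{prop:run}
Let $1\le j\le k$. Consider a $j$-safe position with $d_{j+1}\ge10L_j$, in which
the robber is on a node of a patch whose two coordinates have absolute value at
most $10(L_k-L_j)$. Whatever the cops do, he can reach another $j$-safe position in
some number $s$ of steps, where $1\le s\le2L_j$ and at most $\theta_js$ of the
steps are backward.
\end{proposition}

We call such a sequence of steps a \defn{$j$-run}.

\begin{proof}
We use induction on $j$. Let $j=1$. By Lemma~\ref{lem:dist}(b), the two forward
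links at the robber's node form the unique shortest path between their other ends.
By Lemma~\ref{lem:fork}, one of them is open against the nearest cop, and he takes
it. The other cops cannot catch him since $d_2\ge10$.

Let $j\ge2$, and write
\[
\theta=\theta_j,\qquad L=L_j,\qquad R=R_j=\theta L,\qquad b=R/1000,\qquad
\nu=10L_{j-1}=10\,\theta^5M .
\]
Since $\theta\le10^{-9}$ and $\eta b^2=10^{-7}\nu/\theta$, we have
\begin{equation}\label{eq:const}
\nu\ge10,\qquad \nu\ge R_{j-1}+2,\qquad b\ge100\nu,\qquad \eta b\le0.9,\qquad
\eta b^2\ge100\nu .
\end{equation}

If $d_j\ge2R$, the robber makes one $(j-1)$-run. Afterwards
$d_j\ge2R-4L_{j-1}\ge R$, so this is also a $j$-run. We may therefore assume that
\[
R\le d_j<2R .
\]
Let $r$ be the robber's node and let $A$ be the set of the $j$ nearest cops. The
robber plays in three stages. \emph{He ends the $j$-run as soon as he has made at
least $L$ steps in all}, except that a $(j-1)$-run in progress is first completed.
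So he makes at most $L+2L_{j-1}\le2L$ steps. The cops outside $A$ stay at distance
at least $6L$ from him and play no role, and $d_j$ is always the largest distance
from him to a cop of $A$. All nodes considered below differ from $r$ by at most
$3L$ in each coordinate, and hence lie in the core. The \defn{east ray} and the
\defn{south ray} of a node are the straight paths of $L$ links leaving it in these
two directions.

\medskip
\noindent\textbf{Stage 1: running until one cop is near.}
Choose distinct $c,c'\in A$ with $d(c,r)\ge R$. Call a node $p$ \defn{bad} if the
present locations of these cops satisfy
\[
d(c,p)+d(c',p)\le d(r,p)+40b .
\]
Suppose that there are bad nodes $p$ on the east ray of $r$ and $q$ on the south
ray of $r$. By Lemma~\ref{lem:dist}(b) we have $d(p,q)=d(p,r)+d(r,q)$, and so
\[
2d(p,q)\le d(c,p)+d(c,q)+d(c',p)+d(c',q)\le d(p,q)+80b .
\]
Then $d(r,p)\le80b$ and $d(c,r)\le2d(r,p)+40b\le200b<R$, a contradiction.

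Hence one of the two rays has no bad node. The robber follows it as long as
$d_1>\nu$, possibly making no step at all. He cannot be caught in this stage. When
he is on a node $p$ of the ray, $c$ and $c'$ have together traveled at most
$d(r,p)$, so their distances to him add up to more than $40b$. Thus, unless the run
is already over, Stage~1 ends on a node $o$ in a position with
\begin{equation}\label{eq:stage1}
d_1\le\nu\qquad\text{and}\qquad d_j>20b .
\end{equation}

\medskip
\noindent\textbf{Stage 2: making one cop late.}
If $d_2<4b$, this stage is skipped. Assume that $d_2\ge4b$, and let $c_1$ be the
nearest cop. Translate the coordinates so that $o=(0,0)$. For each cop
$c\in A\setminus\{c_1\}$, let $q_c=(a_c,e_c)$ be a node within distance $1/2$ of
her present location. Then
\begin{equation}\label{eq:far}
|a_c|+|e_c|\ge d(o,q_c)\ge4b-1/2 .
\end{equation}

Call the east ray of $o$ \defn{useful} if it is open against $c_1$ and
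$|e_c|>10\nu$ for some $c\in A\setminus\{c_1\}$. Call the south ray of $o$ useful
if it is open against $c_1$ and $|a_c|>10\nu$ for some such $c$. If one of the rays
is useful, the robber takes it as his \defn{route}; by symmetry we may assume that
it is the east ray.

Suppose that neither ray is useful. By Lemmas~\ref{lem:dist}(b)
and~\ref{lem:fork}, one of them is open against $c_1$, and by symmetry we may
assume that it is the east ray. Using~\eqref{eq:far} we get
\begin{equation}\label{eq:row}
|e_c|\le10\nu\quad\text{and}\quad|a_c|\ge3b\qquad
\text{for all }c\in A\setminus\{c_1\}.
\end{equation}
As the south ray is not useful, it is not open against $c_1$. Let the \defn{hook}
be the path from $o$ that goes $b$ steps north and then $L$ steps east; see
Figure~\ref{fig:hook}. By Lemma~\ref{lem:dist}(b), the south ray and the hook
together form the unique shortest path between their ends. So by
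Lemma~\ref{lem:fork} the hook is open against $c_1$, and the robber takes it as his
route.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[very thick,->] (0,0)--(0,1.6)--(8,1.6);
\draw[dashed] (0,0)--(5,0)--(5,1.6);
\draw[dotted] (0,0)--(0,-1.1);
\fill (0,0) circle (2pt) node[left] {$o$};
\fill (5,1.6) circle (2pt) node[above] {$p=(x,b)$};
\fill (5,0) circle (2pt) node[below] {$p_0=(x,0)$};
\draw[fill=white] (0.15,-0.4) circle (2.5pt) node[right] {$\,c_1$};
\draw[fill=white] (6.6,0) circle (2.5pt) node[right] {$\,c_2$};
\node at (2.5,0.8) {$bx$ cells};
\end{tikzpicture}
\caption{The hook. The dashed path from $o$ to $p$ is longer by $\eta bx$.}
\label{fig:hook}
\end{figure}

In either case he follows his route as long as all cops other than $c_1$ are at
distance more than $\nu$ from him. Neither these cops nor $c_1$ can catch him. If
the route is the hook, then during its first $b$ steps these cops stay at distance
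at least $4b-2b>\nu$. Thus, unless the run is already over, Stage~2 ends on a node
\[
p=(x,0)\ \text{ (for the ray)}\qquad\text{or}\qquad
p=(x,b)\ \text{ (for the hook)},
\]
where $x\ge0$, with some cop $c_2\in A\setminus\{c_1\}$ within distance $\nu$ of
$p$.

\medskip
\noindent\textbf{Stage 3: induction.}
The robber makes $(j-1)$-runs, one after another.

We must check that he can. Before every step of Stages 1 and~2 we have $d_2>\nu$,
so after it $d_2\ge R_{j-1}$ by~\eqref{eq:const}. Hence all positions in these
stages are $(j-1)$-safe, and so is the position after each $(j-1)$-run. Each
$(j-1)$-run begins fewer than $L$ steps from $r$, so the condition on the
coordinates holds, as $10(L_k-L)+L\le10(L_k-L_{j-1})$. The remaining hypothesis is
the following.

\medskip
\noindent\textbf{Claim.} \emph{Whenever the robber is about to begin a $(j-1)$-run
in Stage~3, we have $d_j\ge\nu$.}

\medskip
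Assuming the claim for the moment, we finish the induction. The robber makes $s$
steps with $L\le s\le2L$, and ends in a $(j-1)$-safe position. At most
$b+\theta^5s\le\theta s$ of the steps are backward. Initially all cops of $A$ were
within distance $2R$ of him, so by Lemma~\ref{lem:two} the final position has
\[
d_j\ge0.49s-2\theta s-2R\ge0.48L-2R\ge R .
\]
It is therefore $j$-safe.

\medskip
\noindent\textbf{Proof of the claim.}
Consider the first failure. The robber is on a node $z$, and all cops of $A$ are
within distance $\nu$ of $z$. Let $s$ be the number of steps made since he left
$r$. Lemma~\ref{lem:two} gives
\[
0.49s-2(b+\theta^5s)-2R\le\nu ,
\]
so $s\le5R$. Hence the number $m$ of backward steps made so far in Stage~3
satisfies
\begin{equation}\label{eq:m}
m\le5\theta^5R\le\nu/10 .
\end{equation}

Suppose first that Stage~2 was skipped, and let $s'$ be the number of steps made in
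Stage~3. Two cops were within distance $4b$ of the robber when he was on $o$. By
Lemma~\ref{lem:two} we have $0.49s'-2m-4b\le\nu$, and so $s'\le9b$.
Now~\eqref{eq:stage1} shows that $d_j>20b-18b>\nu$ when he is on $z$, a
contradiction.

So Stage~2 was played. Write $z=(x',y')$, $X=|x'-x|$ and $p_0=(x,0)$. We compare
the distances traveled since the beginning of Stage~2. The route is a shortest
path, so by Lemma~\ref{lem:dist}(d) the robber has traveled at most
\begin{equation}\label{eq:robber}
d(o,p)+d(p,z)+0.2X+3m .
\end{equation}
Next we have
\[
d(o,(x',0))\ge d(o,p_0)+0.2X-2m .
\]
Indeed, if $x'\ge x$, then $p_0$ lies on the straight segment from $o$ to $(x',0)$.
If $x'<x$, then $X\le m$ and the triangle inequality suffices. The cop $c_1$ has
traveled at least $d(o,z)-2\nu$, which by Lemma~\ref{lem:dist}(c) is therefore at
least
\begin{equation}\label{eq:c1}
d(o,p_0)+0.9|y'|+0.2X-2m-2\nu .
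\end{equation}
The cop $c_2$ started within distance $1/2$ of $q_{c_2}$, came within distance
$\nu$ of $p$, and is now within distance $\nu$ of $z$. She has traveled at least
\begin{equation}\label{eq:c2}
d(q_{c_2},p)+d(p,z)-3\nu-1/2 .
\end{equation}
Let $t\ge0$ be the total distance traveled by the other cops. The cops are lazy, so
the sum of \eqref{eq:c1}, \eqref{eq:c2} and $t$ is at most~\eqref{eq:robber}.
With~\eqref{eq:m} this gives
\begin{equation}\label{eq:budget}
d(o,p_0)+0.9|y'|+d(q_{c_2},p)+t\le d(o,p)+6\nu .
\end{equation}

Suppose that the route was the useful east ray. Then $p=p_0$,
and~\eqref{eq:budget} becomes
\[
0.9|y'|+d(q_{c_2},p)+t\le6\nu .
\]
Take $c\in A\setminus\{c_1\}$ with $|e_c|>10\nu$. If $c=c_2$, then
$d(q_{c_2},p)\ge0.99|e_c|>6\nu$. If $c\ne c_2$, then
$t\ge d(q_c,z)-\nu-1/2\ge0.9|e_c-y'|-2\nu$, and so
$0.9|y'|+t\ge0.9|e_c|-2\nu>6\nu$. Both are impossible.

Finally, suppose that the route was the hook, and put $a=a_{c_2}$.
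By~\eqref{eq:row} and Lemma~\ref{lem:dist}(c),
\[
d(q_{c_2},p)\ge d(p,(a,0))-10\nu\ge d(p,p_0)+0.9|a-x|-10\nu .
\]
By Lemma~\ref{lem:dist}(b),
\[
d(o,p_0)+d(p_0,p)=d(o,p)+\eta bx .
\]
Substituting in~\eqref{eq:budget}, we obtain $\eta bx+0.9|a-x|\le16\nu$. On the
other hand, \eqref{eq:const} and~\eqref{eq:row} give
\[
\eta bx+0.9|a-x|\ge\eta b\,(x+|a-x|)\ge\eta b\,|a|\ge3\eta b^2\ge300\nu .
\]
This contradiction proves the claim, and with it the proposition.
\end{proof}

It remains to keep the robber away from the boundary of the annulus.

\begin{againplanar}
For every integer $k\ge2$ there is a connected planar graph with maximum degree $4$
and at most $10^{5^{k+2}}$ vertices whose lazy cop number is greater than $k$.
\end{againplanar}

\begin{proof}
In view of~\eqref{eq:size}, it suffices to show that the robber evades $k$ lazy
cops on $G$. The $k+1$ patches centered at the nodes with old coordinates
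$(3iQ,3iQ)$, $0\le i\le k$, are pairwise disjoint. Once the cops are placed, one of
these patches contains no cop, and the robber starts at its center. After the cops'
first turn we have $d_1\ge0.99Q-\eta\ge R_k$. So he is in a $k$-safe position on a
node with $u=0$.

Suppose that he is in a $k$-safe position on a node $v$ with $|u(v)|\le3Q$. He
takes the patch centered at $v$ given by Lemma~\ref{lem:patch} and makes a $k$-run
in it. This is possible by Proposition~\ref{prop:run}, since $d_{k+1}=\infty$. The
run ends in a $k$-safe position on a node $v'$ with $|u(v')-u(v)|\le2L_k\le Q$. If
$|u(v)|<2Q$, then $|u(v')|\le3Q$. If $|u(v)|\ge2Q$, then forward steps change $u$
towards zero, and more than half of the steps are forward, so
$|u(v')|\le|u(v)|\le3Q$. Hence he can repeat this forever.
\end{proof}

\subsection*{Some remarks on the construction}
Every cycle of $G$ has at least $3M$ edges. So the lazy cop number is unbounded
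even on planar graphs of maximum degree $4$ and girth at least any given constant.
By~\cite{GM}, three cops win on the same graphs as soon as two of them may move in
each turn.

Let $f(n)$ be the largest lazy cop number of a planar graph with at most $n$
vertices. For large $n$, Theorem~\ref{thm:planar} and~\cite{BBKP} give
\[
\log_5\log_{10}n-2\le f(n)=O(\sqrt n).
\]
We have not determined the order of growth of $f$. Our lower bound is doubly
logarithmic because a hook at scale $R$ delays a cop only by a multiple of
$\eta R^2$.

\begin{question}
Is $f(n)$ bounded by a polynomial in $\log n$?
\end{question}

\section{Forbidding (topological) minors}\label{sec:minors}

We finish by deducing Theorems~\ref{thm:minor} and~\ref{thm:top}. In~\cite{JKT},
the bound $\cop(G)\le\tw(G)/2+1$ is obtained by sweeping a tree decomposition, with
each cop guarding a shortest path between two vertices of the current bag. Lazy
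cops can perform the same sweep if they stand on the vertices instead.

\begin{againtw}
Every graph $G$ satisfies $\lcop(G)\le\tw(G)+1$.
\end{againtw}

\begin{proof}
We may assume that $G$ is connected. Take a tree decomposition of width $\tw(G)$,
with tree $T$ and bags $W_x$, and let the cops occupy some bag $W_x$. If the robber
is not caught, the bags containing his vertex belong to one component $T'$ of
$T-x$. Let $y$ be the neighbor of $x$ in $T'$. One cop stays on each vertex of
$W_x\cap W_y$, which confines the robber to the vertices that appear only in bags
of $T'$. The other cops walk, one at a time, until $W_y\setminus W_x$ is occupied.
Now the argument can be repeated with $y$ in place of $x$, and with a component of
$T'-y$ in place of $T'$. These subtrees shrink, so the robber is eventually caught.
\end{proof}

\begin{againminor}
The lazy cop number is bounded on the $H$-minor-free graphs if and only if $H$ is
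planar.
\end{againminor}

\begin{proof}
If $H$ is not planar, then every planar graph is $H$-minor-free, and
Theorem~\ref{thm:planar} applies. If $H$ is planar, then the $H$-minor-free graphs
have bounded tree-width by a theorem of Robertson and Seymour~\cite{RS}, and
Proposition~\ref{prop:tw} applies.
\end{proof}

The same argument shows that a minor-closed class has bounded lazy cop number
exactly when it has bounded tree-width.

\begin{againtop}
The lazy cop number is bounded on the $H$-topological-minor-free graphs if and only
if $H$ is planar and has maximum degree at most $3$.
\end{againtop}

\begin{proof}
If $H$ is not planar, the class contains all planar graphs, and
Theorem~\ref{thm:planar} applies. If $H$ has a vertex of degree at least $4$, the
class contains all $3$-regular graphs, and already their ordinary cop number is
unbounded by a theorem of Andreae~\cite{An84}. Finally, let $H$ be planar with
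maximum degree at most $3$. Every minor of maximum degree at most $3$ is also a
topological minor~\cite[Section~1.7]{Diestel}. So the graphs in the class are
$H$-minor-free, and Theorem~\ref{thm:minor} applies.
\end{proof}

\end{document}
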